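\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Universal Point Sets for Simply Nested Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A plane graph is simply nested if its vertices form a sequence of nested
  chordless cycles, with possibly a tree inside the innermost one. We construct
  a set of $O(n)$ points on which every simply nested graph with $n$ vertices
  has a plane straight-line embedding. This improves the $O(n\log n)$ bound of
  Bannister, Cheng, Devanny and Eppstein and is optimal up to a constant factor.
  For graphs without a tree in the middle, $15n$ points suffice.
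\end{abstract}

\section{Introduction}

All graphs in this paper are simple. To \emph{embed} a graph on a set
$P\subset\R^2$ is to place its vertices on distinct points of $P$ so that the
edges, drawn as line segments, form a plane drawing. The set $P$ is
\emph{$n$-universal} for a class of graphs if each $n$-vertex member of the class
can be embedded on it.

For the class of all planar graphs, the classical grid drawings give
$n$-universal sets of quadratic size~\cite{FPP,Schnyder}. Gordon~\cite{Gordon}
recently reduced this to $n\exp(O(\sqrt{\log n}))$, and at least $(1.293-o(1))n$
points are needed~\cite{SSS}. Sets of linear size exist for outerplanar
graphs~\cite{GMPP}, and for planar graphs that are bipartite or have maximum
degree three~\cite{FSSS}. The graphs in these three classes have fewer than $2n$
edges.

We study a class that contains triangulations of arbitrarily large degree and
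treewidth. A plane graph is \emph{simply nested}~\cite{Cim,ADKMRS} if its
vertices can be partitioned into sets $L_0,L_1,\dots,L_h$ such that $L_0$ is
empty or induces a tree, and each $L_i$ with $i\ge1$ induces a cycle that
encloses $L_0\cup\dots\cup L_{i-1}$. Equivalently, when we repeatedly delete the
vertices of the outer face, each deleted layer is a chordless cycle, except that
the last one may be a tree. Nested triangles and triangulated cylindrical grids
are examples.

Angelini et al.~\cite{ADKMRS} gave $n$-universal sets of size
$O(n(\log n/\log\log n)^2)$ for simply nested graphs. Bannister et
al.~\cite{BCDE} improved this to $O(n\log n)$, which is also the bound listed in
the recent overview in~\cite{Gordon}. It has remained open whether linearly many
points are enough. We show that they are.

\begin{theorem}\label{thm:main}
  For every $n$ there is a set of $O(n)$ points that is $n$-universal for simply
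  nested graphs.
\end{theorem}

\paragraph{Overview.}
The earlier constructions reserve a separate circle of points for each cycle. A
logarithmic factor is lost because the lengths of the cycles are not known in
advance. Our points lie in three thin bands, and the cycles consume the columns
of each band from the inside to the outside. Section~\ref{sec:sectors} divides
every cycle into three paths, one for each band. Section~\ref{sec:cycles} places
these paths, which already gives the following bound.

\begin{theorem}\label{thm:cycles}
  There is a set of $15n$ points that is $n$-universal for the simply nested
  graphs with $L_0=\emptyset$.
\end{theorem}

Each band contains an exploding double chain, a configuration used by L\"offler
and T\'oth~\cite{LT} and by Felsner et al.~\cite{FSSS}.

In Section~\ref{sec:tree} we add the tree and prove Theorem~\ref{thm:main}. There
we use the exponential stretching of Bannister et al.~\cite{BCDE}, heavy
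children~\cite{ST}, and the idea of representing a forest by intervals on grids
whose spacing depends on the size of the subtree, as in~\cite{Gordon}. We do not
optimize the constants or the size of the coordinates.

\section{Three Sectors}\label{sec:sectors}

Let $G$ be a simply nested graph with $n$ vertices and at least one cycle. Let
$C_i$ be the cycle induced by $L_i$, and surround $G$ by a new triangle $C_k$,
where $k=h+1$. All cycles are directed counterclockwise, and when we speak of an
edge $pq$ of a cycle, $q$ is the successor of $p$. In this section we ignore
everything inside $C_1$. Every remaining edge that is not on a cycle joins two
consecutive cycles. We call it a \emph{rung}.

\begin{lemma}\label{lem:triangulate}
  Rungs can be added, keeping the graph simple and plane, so that every face
  between $C_1$ and $C_k$ is a triangle with two rungs and one cycle edge.
\end{lemma}
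\begin{proof}
  Add rungs between $C_i$ and $C_{i+1}$ as long as possible. A vertex of either
  cycle without such a rung would share a face with a vertex of the other cycle
  and could be joined to it. So every vertex of both cycles has a rung, and each
  face in between consists of two rungs and at most one edge of each cycle. The
  two diagonals of a quadrilateral face cannot both be present outside the face,
  as they would cross. One of them could therefore be added, so all faces are
  triangles.
\end{proof}

From now on we assume that these rungs are present. An edge of $C_i$ forms a face
with a vertex of $C_{i-1}$, its \emph{inner apex}, and with a vertex of
$C_{i+1}$, its \emph{outer apex}. The edges of $C_1$ have only an outer apex, and
those of $C_k$ have only an inner apex. The \emph{inner} and \emph{outer
neighbors} of a vertex of $C_i$ are its neighbors on $C_{i-1}$ and $C_{i+1}$,
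respectively.

\begin{lemma}\label{lem:sectors}
  Each $C_i$ can be partitioned into three nonempty paths $A_{i,j}$,
  $j\in\Z/3\Z$, in counterclockwise order, so that the sets
  $V_j=\bigcup_i V(A_{i,j})$ have the following properties for every edge $pq$ of
  every $C_i$.
  \begin{enumerate}[(i)]
  \item If $p\in V_j$ and $q\in V_{j+1}$, then the apexes of $pq$ are in
    $V_j\cup V_{j+1}$.
  \item Let $p,q\in V_j$, and let $w$ be an apex of $pq$, lying on $C_{i'}$. If
    $w\in V_{j-1}$, then all neighbors of $p$ on $C_{i'}$ are in $V_{j-1}$. If
    $w\in V_{j+1}$, then all neighbors of $q$ on $C_{i'}$ are in $V_{j+1}$.
  \item If $p,q\in V_j$, then the apexes of $pq$ are not all in $V_{j-1}$ and not
    all in $V_{j+1}$. In particular, for $i=1$ the outer apex is in $V_j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Lift the graph to the universal cover of the closed annulus between $C_1$ and
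  $C_k$. Each cycle becomes a two-way infinite path, whose vertices we order by
  its direction. Let $\sigma$ be the shift by one counterclockwise turn. Rungs do
  not cross, so for two lifted rungs $ab$ and $a'b'$ between the same two paths,
  \begin{equation}\label{eq:monotone}
    a<a'\quad\text{implies}\quad b\le b'.
  \end{equation}
  Call an integer function $\psi$ on the lifted vertices \emph{admissible} if it
  is nondecreasing along each path, changes by at most one along each edge, and
  satisfies $\psi(\sigma v)=\psi(v)+3$. We first show that such a function
  exists.

  Let a backward step along a cycle cost $0$. Let a forward step, or a step along
  a rung in either direction, cost $1$. We claim that every simple directed cycle
  of the graph that winds once counterclockwise around the annulus costs at least
  three. If it has no rung, it is some $C_i$, and the claim holds. Otherwise it
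  has at least two rungs. If its cost is two, then it has exactly two rungs and
  all its other steps go backward. Its lift follows a rung from $a$ to $b$, goes
  back to some $b'\le b$, follows a rung to $a'$, and goes back to
  $\sigma a\le a'$. Since $a<a'$, we get $b'=b$ from~\eqref{eq:monotone}. Since
  $b'<\sigma b$, comparing with the shifted copy of the rung $ab$ gives
  $a'\le\sigma a$. Thus $b$ is adjacent to both $a$ and $\sigma a$. These two
  rungs project to parallel edges, a contradiction.

  A closed walk decomposes into simple cycles and edges traversed back and forth,
  and each of these has winding number $-1$, $0$ or $1$. Hence the minimum cost
  $d$ of a walk in the cover satisfies $d(v,\sigma^tv)\ge3t$ for all $v$ and all
  $t\in\Z$. Fix a lifted vertex $v_0$ and put
  \[
    \psi(v)=\min_{t\in\Z}\bigl(3t+d(\sigma^tv_0,v)\bigr).
  \]
  The minimum exists, because $d(\sigma^tv_0,v)+d(v,v_0)\ge-3t$. Clearly
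  $\psi(\sigma v)=\psi(v)+3$, and a step increases $\psi$ by at most its cost. So
  $\psi$ is admissible.

  Now choose an admissible $\psi$ that minimizes the number of rungs, counted up
  to shifts, whose ends have different values. Let $A_{i,j}$ be the part of $C_i$
  on which $\psi\equiv j\pmod 3$. These are three nonempty paths in the required
  order. In~(i), the value of an apex is within one of both $j$ and $j+1$.
  Property~(ii) follows from~\eqref{eq:monotone} and the monotonicity of $\psi$.

  For~(iii), suppose that $\psi(p)=\psi(q)=j$ and that all apexes of $pq$ have
  value $j-1$. Let $p_0\le p$ be the first vertex of value $j$ on this path.
  By~\eqref{eq:monotone}, all rungs at $p_0$ end in vertices of value $j-1$. The
  predecessor of $p_0$ has value $j-1$ and its successor has value $j$.
  Decreasing $\psi$ by one at $p_0$ and its shifts therefore gives a better
  admissible function, a contradiction. The case of value $j+1$ is symmetric.
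\end{proof}

\section{Nested Cycles}\label{sec:cycles}

We will certify our embedding with the following standard criterion.

\begin{lemma}\label{lem:orientation}
  Map the vertices of a plane triangulation to $\R^2$ so that every bounded face,
  read counterclockwise, becomes a nondegenerate counterclockwise triangle. Then
  the resulting straight-line drawing is plane.
\end{lemma}
\begin{proof}
  Extend the map affinely over the faces to a map $f$ of the closed disk. For a
  point that is not on the image of an edge, the number of preimages equals the
  winding number of the image of the outer triangle, and so it is at most one. In
  particular, that image is a nondegenerate triangle containing the images of all
  faces. The map $f$ is open on the interior of the disk: the two faces at an
  edge go to opposite sides of it, and the faces at a vertex wind around it a
  positive number of times. If two interior points had the same image, a whole
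  open set would thus have two preimages, which is impossible. By openness no
  interior point is mapped to the boundary, and $f$ is injective on the boundary.
\end{proof}

\paragraph{The point set.}
Let $M$ and $L$ be positive integers. A \emph{band} consists of the $M$
\emph{axis} points $(x,0)$, for $x=1,\dots,M$, and of four points in each of the
columns $x=M+1,\dots,M+n$:
\[
  \underbrace{(x,\,Y-x^2)}_{\text{roof}},\qquad
  \underbrace{(x,\,3^x)}_{\text{upper arm}},\qquad
  \underbrace{(x,\,-3^x)}_{\text{lower arm}},\qquad
  \underbrace{(x,\,x^2-Y)}_{\text{floor}}.
\]
The points of the axis and of the two arms are called \emph{central}.

\begin{lemma}\label{lem:band}
  Let $Y$ be sufficiently large. Let $\ell$ be the line through two points of the
  band in columns $a<b$, and let $z$ be a point of the band in a column
  $c\notin[a,b]$.
  \begin{enumerate}[(a)]
  \item Suppose that both points are on the upper arm. Then $z$ is above $\ell$
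    if it is on the roof, or if it is central and $c<a$. It is below $\ell$ if it
    is on the floor, or if it is on the lower arm and $c>b$.
  \item If both points are on the roof, then $z$ is below $\ell$.
  \item If one point is central, the other is on the roof, and the column of the
    roof point lies between $c$ and the column of the central point, then $z$ is
    below $\ell$.
  \end{enumerate}
  The mirror images of these statements under $y\mapsto-y$ hold as well.
\end{lemma}
\begin{proof}
  In~(a) the slope of $\ell$ is at least $2\cdot3^a$. So its height is at most
  $-3^a<-3^c$ in a column $c<a$, and positive in a column $c>b$. The line does
  not depend on $Y$, which settles the roof and the floor. In~(b) use strict
  concavity if $z$ is on the roof, and the size of $Y$ otherwise. In~(c) the
  absolute slope tends to infinity with $Y$, so one column past the roof point
  the line is already higher than $Y$.
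\end{proof}

Let $\rho$ be the counterclockwise rotation by $120^\circ$ about the origin.
\emph{Band $j$} is the image of the band under the orientation-preserving affine
map
\[
  \Phi_j(x,y)=\rho^j\bigl(X+x,\;-6L^2+\eps y\bigr).
\]
Coordinates \emph{in frame $j$} are those obtained after applying $\rho^{-j}$.
The \emph{core} consists of three \emph{legs} and three \emph{caps}:
\[
  \text{leg }j=\{\rho^j(y/\sqrt3,\,y):y=0,\dots,L\},\qquad
  \text{cap }j=\{\rho^j(4L^2-y^2,\,y):y=-L,\dots,L\}.
\]
In frame $j$, leg $j$ has the ordinates $0,\dots,L$, and leg $j-1$ has the
ordinates $0,\dots,-L$. The whole core is within distance $5L^2$ of the origin.
The caps are needed only in Section~\ref{sec:tree}.

We take $X$ sufficiently large, and then $\eps>0$ sufficiently small. For given
$n$, $M$ and $L$, only finitely many configurations are considered in this paper,
so one choice serves all graphs. In particular, the following holds.
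\begin{enumerate}[(P1)]
\item In frame $j$, the line through two points of band $j$ in different columns
  has the core and band $j+1$ above it, and band $j-1$ below it.
\item Let $p$ be in band $j$ and $q$ in band $j+1$. The core is to the left of
  the directed line $pq$. The points of band $j$ in smaller columns than $p$, and
  those of band $j+1$ in smaller columns than $q$, are to its left. The points in
  larger columns are to its right.
\item If $s$ and $s'$ are core points and $s$ has the smaller ordinate in frame
  $j$, then band $j$ is to the right of the directed line $ss'$.
\end{enumerate}
Indeed, for $\eps=0$, band $j$ lies on the line $y=-6L^2$ of frame $j$, within a
distance of $\rho^j(X,0)$ that does not depend on $X$. For large $X$ all these
statements are then strict inequalities, and they persist for small $\eps$.

\paragraph{Skeletons.}
We fill $C_1$ as follows. Take a tree $S$ that consists of three paths from a
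common center to leaves $t_0,t_1,t_2$, in counterclockwise order. Let $\pi_j$ be
its path from $t_{j-1}$ to $t_j$. For each vertex $s$ of $\pi_j$ choose a subpath
$I_j(s)$ of $A_{1,j}$, possibly a single vertex. We require that these subpaths
cover $A_{1,j}$ in order, each starting at the vertex where the previous one
ends. Join $s$ to all vertices of $I_j(s)$.

Together with the cycles and the rungs, this gives a plane triangulation, which
we call a \emph{skeleton}. Its faces inside $C_1$, read counterclockwise, are
\begin{itemize}
\item $cc's$, where $cc'$ is an edge of $I_j(s)$;
\item $css^-$, where $s^-$ precedes $s$ on $\pi_j$ and $c$ is the first vertex of
  $I_j(s)$;
\item $pqt_j$, where $pq$ is the edge of $C_1$ from $A_{1,j}$ to $A_{1,j+1}$.
\end{itemize}

\begin{lemma}\label{lem:skeleton}
  Consider a skeleton. For each $j$, place $A_{1,j}$ on any axis points of band
  $j$ in order of increasing column. Place the center of $S$ at the origin, and
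  the path to $t_j$ on any points of leg $j$ in order of increasing distance.
  This placement extends to an embedding of the skeleton in which all other
  vertices lie in the three bands.
\end{lemma}
\begin{proof}
  For $i\ge2$ we divide the vertices of $A_{i,j}$ into three types.
  \begin{itemize}
  \item For odd $i$, a vertex is \emph{low} if all its inner neighbors are in
    $V_{j-1}$. It is \emph{high} if it is not low, $i<k$, and all its outer
    neighbors are in $V_{j+1}$.
  \item For even $i$, a vertex is \emph{high} if all its inner neighbors are in
    $V_{j+1}$. It is \emph{low} if it is not high, $i<k$, and all its outer
    neighbors are in $V_{j-1}$.
  \end{itemize}
  All other cycle vertices, including those of $C_1$, are \emph{middle}. By
  Lemma~\ref{lem:sectors}(ii), the path $A_{i,j}$ visits first its low, then its
  middle, and then its high vertices.

  Give the paths $A_{2,j},\dots,A_{k,j}$ consecutive blocks of columns of band
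  $j$, in this order, starting at column $M+1$ and using one column per vertex.
  They have at most $n$ vertices in total. Within a block, order the vertices by
  increasing column as follows, where ``reversed'' refers to the direction of the
  path:
  \begin{center}
    \begin{tabular}{ll}
      $i$ odd: & high (reversed), middle, low (reversed);\\
      $i$ even: & low, middle (reversed), high.
    \end{tabular}
  \end{center}
  High vertices go on the roof and low vertices on the floor. Middle vertices go
  on the upper arm if $i$ is odd, and on the lower arm if $i$ is even.

  We verify the hypothesis of Lemma~\ref{lem:orientation}. The three kinds of
  faces inside $C_1$ are counterclockwise by (P1), (P3) and (P2), respectively.
  It remains to show that every edge $pq$ of a cycle $C_i$ has its inner apex $u$
  on its left and its outer apex $w$ on its right, whenever they exist. If $p$
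  and $q$ lie in different bands, this follows from Lemma~\ref{lem:sectors}(i)
  and (P2). This covers all edges of $C_k$. So let $p,q\in V_j$ and $i<k$, and
  work in frame $j$.

  If $i=1$, then $w\in V_j$ by Lemma~\ref{lem:sectors}(iii). As $w$ has an inner
  neighbor in $V_j$, it is not high. Hence it is below the axis, as required.

  Now let $i\ge3$ be odd. There are three cases.

  \emph{Case 1: $p$ and $q$ are middle.} The column increases from $p$ to $q$, so
  we need $u$ above and $w$ below the line $pq$. Since $p$ is not low,
  $u\notin V_{j-1}$ by Lemma~\ref{lem:sectors}(ii). If $u\in V_{j+1}$, apply
  (P1). If $u\in V_j$, then $u$ is on an even cycle and has an outer neighbor in
  $V_j$. So it is not low, and Lemma~\ref{lem:band}(a) applies. Similarly,
  $w\notin V_{j+1}$ because $q$ is middle. If $w\in V_{j-1}$, apply (P1). If
  $w\in V_j$, then it has an inner neighbor in $V_j$ and is not high. So it is on
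  the floor or on the lower arm, and Lemma~\ref{lem:band}(a) applies again.

  \emph{Case 2: $p$ is low.} The column decreases from $p$ to $q$, so we need $u$
  below and $w$ above the line. We have $u\in V_{j-1}$, which is below by (P1).
  By Lemma~\ref{lem:sectors}(iii), $w\notin V_{j-1}$. If $w\in V_{j+1}$, apply
  (P1). If $w\in V_j$, then $q$ is not high, and the column of $w$ is larger than
  that of $p$. The mirror image of Lemma~\ref{lem:band}(b) or~(c) shows that $w$
  is above the line.

  \emph{Case 3: $q$ is high and $p$ is not low.} Again we need $u$ below and $w$
  above the line. We have $w\in V_{j+1}$, which is above by (P1). Parts~(ii)
  and~(iii) of Lemma~\ref{lem:sectors} give $u\in V_j$. The column of $u$ is
  smaller than that of $q$, so $u$ is below the line by Lemma~\ref{lem:band}(b)
  or~(c).

  The rules for odd and even cycles are exchanged by reversing all cycles,
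  reflecting the band in its axis, and swapping $j-1$ with $j+1$. The statements
  about the bands in (P1), and Lemmas~\ref{lem:sectors} and~\ref{lem:band}, are
  invariant under this exchange. Hence the same three cases handle even $i$. For
  $i=2$ an inner apex in $V_j$ is an axis point, which Lemma~\ref{lem:band}
  allows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
  Let $M=n$ and $L=1$. Extend $G$ to any skeleton in which $S$ is a star with
  three leaves, and apply Lemma~\ref{lem:skeleton}. The vertices of $G$ lie in
  the three bands, which have $3(M+4n)=15n$ points.
\end{proof}

\section{The Innermost Tree}\label{sec:tree}

Three paths of the tree will form the tree $S$ of a skeleton. The subtrees that
hang from them will be drawn inside triangles of that skeleton. We begin with the
additional points that this requires.

A \emph{word} on a set $V$ is a well-formed sequence of brackets with one
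matching pair for each $v\in V$. Let $\mu(v)$ be the number of pairs inside the
pair of $v$, including that pair itself. The word is \emph{decaying} if
$\mu(w)<\mu(u)/2$ whenever $u,v,w$ are distinct, $w$ is inside $v$, and $v$ is
inside $u$. A \emph{numbering} assigns strictly increasing positive integers to
the brackets. We write $\alpha(v)$ and $\beta(v)$ for the numbers of the opening
and the closing bracket of $v$.

\begin{lemma}\label{lem:intervals}
  There is a set $\I\subset\{1,\dots,24n\}^2$ with $|\I|\le9216\,n$ such that
  every decaying word with at most $n$ pairs has a numbering with
  $(\alpha(v),\beta(v))\in\I$ for all $v$.
\end{lemma}
\begin{proof}
  Say that $v$ has \emph{rank} $t$ if $8^t\le\mu(v)<8^{t+1}$. As the word is
  decaying, a chain of nested pairs has at most six members of any one rank. In a
  well-formed subword with $m$ pairs, the values $\mu(v)$ of the pairs of rank
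  $t$ therefore sum to at most $6m$, and there are at most $6m/8^t$ such pairs.

  Number the brackets from left to right, starting after $0$. A bracket of rank
  $t$ gets the least multiple of $4^t$ that exceeds the previous number. A
  well-formed subword with $m$ pairs advances the count by at most
  \[
    \sum_{t\ge0}2\cdot4^t\cdot\frac{6m}{8^t}=24m.
  \]
  So for $v$ of rank $t$, the numbers $\alpha(v)<\beta(v)\le24n$ are multiples of
  $4^t$ that differ by at most $24\cdot8^{t+1}$. There are at most
  $(24n/4^t)\cdot192\cdot2^t=4608\,n/2^t$ such pairs of numbers. Let $\I$ consist
  of all of them, for all $t\ge0$.
\end{proof}

A \emph{fan} is a plane graph in a closed disk that consists of a path
$c_1\dots c_m$ with $m\ge2$ along the boundary, a tree $R$ disjoint from the path
whose root $s$ is on the boundary, and some edges between $R$ and the path. For
$v\in R$ let $J(v)$ be the set of indices $i$ such that $c_i$ has a neighbor in
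the subtree of $v$. We require that $J(v)\not\subseteq\{1\}$ for every child $v$
of $s$.

\begin{lemma}\label{lem:fan}
  For every fan $F$ there is a decaying word on the vertices of $F-s$ with the
  following properties. The pairs of $c_1,\dots,c_m$ are empty, lie inside no
  other pair, and occur in this order. The word begins with the pair of $c_1$ and
  ends with that of $c_m$. Given any numbering with values at most $M$, put
  $K=M+2$ and place
  \[
    c_i\ \text{ at }\ (\beta(c_i),\,0),\qquad
    v\in R-s\ \text{ at }\ (\beta(v),\,K^{\alpha(v)}).
  \]
  Then the straight-line drawing of $F-s$ is plane, and the upward vertical ray
  from any neighbor of $s$ meets it only in the starting point.
\end{lemma}
\begin{proof}
  Order the children of each vertex as in the plane, in the direction of the
  path. A walk around $R$ meets the edges to the path in order of nondecreasing
  index. This has two consequences.
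  \begin{enumerate}[(F1)]
  \item If $u$ precedes $v$ in postorder and is not a descendant of $v$, then no
    index in $J(u)$ exceeds an index in $J(v)$.
  \item If $v\ne s$ and $\min J(v)<i<\max J(v)$, then all neighbors of $c_i$ in
    $R$ are in the subtree of $v$.
  \end{enumerate}

  \emph{The word.} Call $v\ne s$ \emph{wide} if $|J(v)|\ge2$, and in that case
  put $l(v)=\min J(v)$ and $r(v)=\max J(v)$. The \emph{leading forest} of a wide
  vertex $v$ consists of the subtrees of its children $u$ with
  $J(u)\subseteq\{l(v)\}$. The vertices of $R-s$ that are in no leading forest
  are \emph{main}. If $v$ is main but not wide, let $u$ be the vertex of $R-s$
  closest to $s$ that is not wide and has $v$ in its subtree. Then $J(u)$ has
  exactly one element, and we define $r(v)$ to be this element.

  All main vertices have $r(v)\ge2$, and a main child $a$ of a wide vertex $b$
  has $r(a)>l(b)$. List the main vertices in postorder. By (F1), $r$ is
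  nondecreasing along the list. Insert $c_1,\dots,c_m$ in order, with $c_i$ after
  the vertices with $r(v)\le i$ and before those with $r(v)>i$. The list now
  starts with $c_1$ and ends with $c_m$.

  Next we define a word $W(H)$ for every rooted forest $H$. For several trees,
  concatenate their words. For a single tree with root $u$, let $H'$ be a largest
  subtree of a child of $u$, called the \emph{heavy} child, and let $H''$ be the
  forest formed by the subtrees of the other children. Both may be empty. Put
  \[
    W(H)=[_u\;W(H'')\;]_u\;W(H').
  \]
  To obtain the word of the fan, replace each item $v$ of the list by its
  \emph{block} $[_v\;W(H_v)\;]_v$. Here $H_v$ is the leading forest of $v$ if $v$
  is wide, and is empty otherwise.

  Suppose that $w$ is inside $v$ and $v$ is inside $u$. Then $v$ belongs to a
  leading forest, and its whole subtree is inside $u$. The vertex $w$ lies in the
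  subtree of a child of $v$ that is not heavy. That subtree has fewer than
  $\mu(u)/2$ vertices and contains everything inside $w$. So the word is
  decaying.

  \emph{A sufficient condition.} We compare vertices by their ordinates and
  regard $s$ as higher than all others. It suffices to prove the following.
  \begin{itemize}
  \item[$(*)$] Let $ab$ be an edge of $F-s$ that is not on the path, with $b$
    higher than $a$. If $z$ is lower than $b$ and its abscissa is strictly
    between those of $a$ and $b$, then $z$ has no neighbor higher than $b$.
  \end{itemize}
  To see this, write $y_v$ for the ordinate of $v$. At an integer abscissa
  strictly between its ends, $ab$ has height at least $y_b/M$ and less than
  $y_b$. So it passes above the vertices lower than $b$ and below the higher
  ones. In particular no vertex lies inside an edge, and by $(*)$ no edge meets
  one of the rays except in its starting point. Suppose that $ab$ crosses an edge
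  $zw$, where $w$ is the highest of the four ends. The crossing has height
  between $y_z$ and $y_b\le y_w/K$. Its horizontal distance from $z$ is therefore
  at most $M/(K-1)<1$. The abscissas of the vertices are distinct integers, so
  $z$ violates $(*)$. Finally, the path lies on the $x$-axis and is crossed by
  nothing.

  \emph{Proof of $(*)$.} We start with an observation. Let $b$ be main, and let
  $a$ be a main child of $b$ or, if $b$ is wide, a vertex $c_i$ with
  $l(b)\le i<r(b)$. Then
  \begin{itemize}
  \item[$(**)$] no vertex in a block strictly between the blocks of $a$ and $b$
    has a neighbor higher than $b$.
  \end{itemize}
  Indeed, the main vertices between $a$ and $b$ in the list are descendants of
  $b$. If $a$ is a child, this is a property of postorder. If $a=c_i$, it follows
  from (F1), since these vertices have $r>l(b)$. A path vertex $c_{i'}$ between
  $a$ and $b$ exists only if $b$ is wide, and then $l(b)<i'<r(b)$. By (F2), its
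  neighbors in $R$ are in the subtree of $b$, and they are not in $H_b$. So every
  neighbor in question is $b$, a path vertex, or a vertex in the subtree of a
  main child of $b$. None of them is higher than $b$.

  Now let $ab$ and $z$ be as in $(*)$. If $b$ is main, then either $a$ is as in
  $(**)$ or $a=c_{r(b)}$. In the first case $z$ lies in a block strictly between
  those of $a$ and $b$, and we are done. In the second case all vertices with an
  abscissa in between are tree vertices of later blocks. They are higher than
  $b$, so $z$ does not exist.

  Otherwise $b$ belongs to a leading forest $H_v$, and $a$ is the parent of $b$
  or $a=c_{l(v)}$. If $a$ is the parent, then the pair of $b$ either immediately
  follows the pair of $a$, or lies directly inside it. In both cases every
  closing bracket between $\beta(a)$ and $\beta(b)$ belongs to a pair that opens
  after $\alpha(b)$. Again $z$ does not exist.

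  Finally, let $a=c_{l(v)}$. If $z$ is in a block before that of $v$, apply
  $(**)$ to $a$ and $v$, and note that $v$ is lower than $b$. If not, then
  $z\in H_v$ and the pair of $z$ closes before that of $b$ opens. The neighbors
  of $z$ that are higher than $z$ are its children. Their pairs open inside the
  pair of $z$ or immediately after it, so none of them is higher than $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $M=24n$, $L=n+3$ and $K=M+2$. Our set consists of the three bands, the
  core, and the points $\Phi_j(\beta,K^\alpha)$ for $(\alpha,\beta)\in\I$ and
  $j\in\Z/3\Z$. It has $O(n)$ points.

  Let $G$ be simply nested with $n$ vertices. If $L_0$ is empty, argue as for
  Theorem~\ref{thm:cycles}. If $G$ is a tree, place it in preorder on a cap,
  which is in convex position. So assume that $C_1$ exists and encloses a tree
  $T$, and fix a partition as in Lemma~\ref{lem:sectors}.

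  \emph{The skeleton.} For each $j$ in turn, consider the edge $pq$ of $C_1$ from
  $A_{1,j}$ to $A_{1,j+1}$. Since $C_1$ is chordless, the face on its inner side
  has a vertex of $T$ on its boundary. Attach a new leaf $t_j$ to that vertex,
  and join $t_j$ to $p$ and $q$ so that $pqt_j$ is a face. Let $S$ be the
  smallest subtree of the enlarged tree that contains $t_0,t_1,t_2$.

  The path $\pi_j$, the path $A_{1,j}$ and two of the new edges bound a disk.
  Every component of $T-V(S)$ lies in one of these three disks and hangs from one
  vertex of the corresponding $\pi_j$, which is not an end of $\pi_j$. Contract
  each component into that vertex. The resulting edges between $\pi_j$ and
  $A_{1,j}$ do not cross, so they form a chain in the product of the orders of
  the two paths. Extending it to a maximal chain gives subpaths $I_j(s)$ as in
  the definition of a skeleton. The subpath $I_j(s)$ contains all neighbors on
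  $A_{1,j}$ of $s$ and of the trees that hang from $s$ in this disk.

  Write $I_j(s)=c_1\dots c_m$. Let $H_j(s)$ be the forest of those trees hanging
  from $s$ in this disk that have no neighbor on $C_1$ other than possibly $c_1$.
  If $m=1$, there are no further trees. If $m\ge2$, then $s$, the remaining trees
  and $I_j(s)$, with the edges of $G$ between them, form a fan $F_j(s)$.

  For each $j$, concatenate the words that Lemma~\ref{lem:fan} gives for the fans
  along $\pi_j$, identifying the last pair of each word with the first pair of
  the next. (If $A_{1,j}$ is a single vertex, take a single pair.) The result is
  a decaying word with at most $n$ pairs. Number it by
  Lemma~\ref{lem:intervals}, and place each $c\in A_{1,j}$ at
  $\Phi_j(\beta(c),0)$.

  Place $S$ on the legs so that, for all $j$ and all consecutive vertices $s^-,s$
  of $\pi_j$, their ordinates in frame $j$ differ by more than $|H_j(s)|$. Each
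  edge of $S$ is subject to two such conditions. Let it span one step more than
  the total size of its two forests. Altogether this uses at most $n+3=L$ steps.
  Lemma~\ref{lem:skeleton} now embeds the skeleton.

  \emph{The fans.} The faces $c_ic_{i+1}s$ of the skeleton together form the
  triangle $c_1c_ms$. Delete the edges in its interior, and place each tree
  vertex $v\ne s$ of $F_j(s)$ at $\Phi_j(\beta(v),K^{\alpha(v)})$. Under
  $\Phi_j^{-1}$, the point $s$ has a fixed abscissa, and its ordinate tends to
  $+\infty$ as $\eps\to0$. So the segments to $s$ converge, on bounded sets, to
  upward vertical rays. By Lemma~\ref{lem:fan}, for small $\eps$ the fan is drawn
  without crossings inside the triangle $c_1c_ms$.

  \emph{The forests.} We draw $H_j(s)$ inside the face $c_1ss^-$, working in
  frame $j$. As $X\to\infty$, this face converges on bounded sets to the
  horizontal half-strip to the right of the segment $s^-s$. Hence it contains all
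  points of cap $j$ whose ordinates are strictly between those of $s^-$ and $s$,
  and there are at least $|H_j(s)|$ of them. Place the trees on these points one
  after the other from top to bottom, each in preorder from its vertex adjacent
  to $s$. The cap is in convex position, so the forest has no crossing.

  For $|y|\le L$, a line through two cap points has abscissa at least $L^2$, so
  it passes to the right of $s$. Thus the edge from $s$ to a root stays to the
  left of the chord between the first and the last vertex of any other tree, and
  it misses that tree. It also misses the rest of its own tree, which lies below
  the root. All these edges lie in the strictly convex region $x+y^2\le4L^2$. For
  large $X$, an edge from a cap point to $c_1$ leaves this region immediately.
  Such edges therefore cross neither the previous edges nor each other.

  The fans and the forests occupy triangles with disjoint interiors, and every
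  other edge of $G$ belongs to the skeleton. Deleting the vertices and edges that
  are not in $G$ leaves an embedding of $G$ on our point set.
\end{proof}

\end{document}
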